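\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\bd}{\mathbf d}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bC}{\mathbf C}
\newcommand{\bG}{\mathbf G}
\newcommand{\bI}{\mathbf I}
\newcommand{\bJ}{\mathbf J}
\newcommand{\bP}{\mathbf P}
\newcommand{\bT}{\mathbf T}
\newcommand{\bV}{\mathbf V}
\newcommand{\bW}{\mathbf W}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bdelta}{\boldsymbol\delta}
\newcommand{\bGamma}{\boldsymbol\Gamma}
\newcommand{\bLambda}{\boldsymbol\Lambda}
\newcommand{\bOmega}{\boldsymbol\Omega}
\newcommand{\bSigma}{\boldsymbol\Sigma}
\newcommand{\Id}{\mathbf{Id}}
\renewcommand{\hat}{\widehat}
\DeclareMathOperator{\tr}{tr}
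\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\re}{Re}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\title{A short proof of convergence for multivariate wavelet Whittle estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The multivariate wavelet Whittle procedure of Achard and Gannaz estimates
jointly the memory parameters and the long-run covariance of a long-range
dependent time series. Its rate of convergence was originally reached through
several successive localisations of the estimator. We replace them by one
deterministic inequality, valid on the whole parameter space, which gives
existence, consistency and the rate at once. The logarithmic condition on the
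scales is no longer needed for the memory parameters. We also show that the
original statement requires two corrections. The phase of the cross-spectrum can
limit the exponent of the bias to one, and an entry of the long-run covariance
may be estimated inconsistently when two memory parameters differ by an odd
integer. In all other cases the original rates are obtained, under weaker
conditions.
\end{abstract}

\section{Introduction}

Local Whittle estimation is a standard way to measure long memory without
modelling the short-range dynamics of a series. In the Fourier domain, its
univariate theory is due to \citet{Robinson95}, and multivariate versions were
studied by \citet{Lobato99}, \citet{Shimotsu07} and \citet{Robinson08}. Wavelets
extend the method to nonstationary series. \citet{MRT07} described the
second-order structure of the wavelet coefficients, and \citet{MRT08} showed that
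a bias bound and a variance bound on the scalogram suffice to obtain the rate of
the univariate estimator. \citet{AG16} introduced the multivariate wavelet
Whittle estimator. Their main results are its consistency (their Theorem~5) and
its rate of convergence (their Theorem~6). Asymptotic normality was then treated
by \citet{Gannaz23}, and complex wavelets by \citet{AG24}.

The difficulty is that the criterion is the log-determinant of a sum of random
matrices, minimised over all of $\R^p$. Away from the true parameter it can give
exponentially large weights to the coarse scales, where the scalogram is noisy
or singular. \citet{AG16} first bound the estimator from below, by induction on
its coordinates. They next prove consistency with Oppenheim's inequality and
uniform bounds on weighted sums, and then a preliminary slow rate. The final rate
comes from a Taylor expansion with uniform control of the Hessian. In the Fourier
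domain, \citet{BDP23} obtain nonasymptotic bounds, but they estimate each memory
parameter separately. We are not aware of a shorter published argument for the
joint wavelet estimator.

The present proof needs none of these steps. We write the likelihood in terms of
the matrix logarithms of the fitted covariances. It then splits exactly into a
nonnegative term and a term linear in the noise. Moreover the logarithms grow at
most \emph{linearly} with the scale, with a slope determined by the two finest
scales. Since the number of coefficients decreases geometrically, the nonnegative
term at these two scales controls the noise at all scales. The ingredients are
classical. Comparing the criterion at the estimate and at the true value is the
basic inequality of M-estimation \citep{vdG00}. The matrix logarithm was used in
Gaussian likelihoods by \citet{LH92}. The linear growth is the triangle
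inequality for the metric of \citet{Thompson63}. Our contribution is their
combination in Proposition~\ref{prop:det}. The approximation of the wavelet
covariance follows the method of \citet{MRT07}, and is proved here in full. No
result of \citet{AG16} is used.

Theorem~6 of \citet{AG16} cannot be proved exactly as printed, because it is
false in two situations. The first occurs when the smoothness $\beta$ exceeds $1$
and the cospectrum has a nonzero term of first order. The bias exponent $\beta$
must then be replaced by $1$. The second concerns the estimate of
$\Omega_{\ell,m}$ when $d_\ell-d_m$ is an odd integer, a difficulty which the
authors discuss but do not exclude from their statement. We prove the theorem in
all other cases, and we give counterexamples for these two. Their Theorem~5 is
recovered with no exception.

Section~\ref{sec:model} sets out the model. Section~\ref{sec:ww} describes the
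wavelet coefficients and the estimators. Section~\ref{sec:main} states the
deterministic inequality, the convergence theorem and the counterexamples. The
proofs are in the appendices, the main argument being Appendix~\ref{app:det}.

\section{The semiparametric long-memory framework}
\label{sec:model}

Let $\bX=\{\bX(t),\,t\in\Z\}$ be an $\R^p$-valued process with memory parameters
$\bd^0=(d^0_1,\dots,d^0_p)$ and generalized spectral density
\begin{equation}\label{eq:model}
f_{\ell,m}(\lambda)=\Omega_{\ell,m}\,(1-e^{-i\lambda})^{-d^0_\ell}
(1-e^{i\lambda})^{-d^0_m}\,f^S_{\ell,m}(\lambda),\qquad |\lambda|\le\pi .
\end{equation}
This means that, for every nonnegative integer $D>\max_\ell d^0_\ell-1/2$, the
differenced process $\Delta^D\bX$ is covariance stationary with spectral density
$|1-e^{-i\lambda}|^{2D}\boldsymbol f(\lambda)$. Spectral densities are normalised
so that they integrate to the covariance matrix. The long-run covariance
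$\bOmega$ is real, symmetric and positive definite. The short-memory factor
satisfies $|f^S_{\ell,m}(\lambda)-1|\le L|\lambda|^\beta$, for some $L>0$ and
$0<\beta\le2$.

Put $s_{\ell,m}=d^0_\ell+d^0_m$ and $a_{\ell,m}=(d^0_\ell-d^0_m)/2$. For
$0<\lambda\le\pi$ we have $1-e^{-i\lambda}=2\sin(\lambda/2)e^{i(\pi-\lambda)/2}$.
The product of the two fractional factors in \eqref{eq:model} therefore has real
part $|2\sin(\lambda/2)|^{-s_{\ell,m}}\cos((\pi-|\lambda|)a_{\ell,m})$. Hence,
uniformly for $0<|\lambda|\le\pi$,
\begin{equation}\label{eq:cospec}
|\lambda|^{s_{\ell,m}}\re f_{\ell,m}(\lambda)
=\Omega_{\ell,m}\cos(\pi a_{\ell,m})+\Gamma_{\ell,m}|\lambda|+O(|\lambda|^\beta),
\end{equation}
where $\Gamma_{\ell,m}=\Omega_{\ell,m}\,a_{\ell,m}\sin(\pi a_{\ell,m})$. The
smoothness of the cospectrum is thus
\[
b=\begin{cases}\beta&\text{if }\beta\le1\text{ or }\bGamma=0,\\
1&\text{otherwise.}\end{cases}
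\]

\begin{rem}
The convergence proof uses the form of $\boldsymbol f$ only through
\eqref{eq:cospec}. One may replace the two fractional factors in
\eqref{eq:model} by
$|\lambda|^{-s_{\ell,m}}e^{-i\pi a_{\ell,m}\operatorname{sign}(\lambda)}$, so that
their phase is constant on $(0,\pi]$, as in \citet{AG24}. Then \eqref{eq:cospec}
holds with $\bGamma=0$, and our results apply with $b=\beta$ for every
$\beta\in(0,2]$.
\end{rem}

Throughout, $\|\cdot\|$ is the operator norm, $\|\cdot\|_1$ is the trace norm and
$\Id$ is the identity matrix. We write $\bA\preceq\bB$ when $\bB-\bA$ is positive
semi-definite. Constants $C$, and those implied by $O(\cdot)$, may depend on the
process and on the wavelet, but not on the sample size, the scale or the
frequency.

\section{Multivariate wavelet Whittle estimation}
\label{sec:ww}

This section recalls the procedure of \citet{AG16} and states the one property of
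the wavelet covariance that is needed.

\subsection{The wavelet analysis}

Let $\phi$ and $\psi$ be real functions, and write
$\hat\psi(\lambda)=\int\psi(x)e^{-i\lambda x}dx$. The assumptions are those of
\citet{AG16}.
\begin{description}
\item[(W1)] $\phi$ and $\psi$ are integrable and compactly supported, with
$\int\phi=\int\psi^2=1$.
\item[(W2)] $|\hat\psi(\lambda)|\le C(1+|\lambda|)^{-\alpha}$ for some $\alpha>1$.
\item[(W3)] $\int x^q\psi(x)\,dx=0$ for $0\le q<M$, where $M\ge2$.
\item[(W4)] $\sum_{k\in\Z}k^q\phi(\cdot-k)$ is a polynomial of degree $q$ for
$1\le q<M$.
\item[(W5)] $(1+\beta)/2-\alpha<d^0_\ell\le M$ for every $\ell$.
\end{description}
With $\psi_{j,k}(x)=2^{-j/2}\psi(2^{-j}x-k)$, the wavelet coefficients at scale
$j\ge0$ are the column vectors
\[
\bW_{j,k}=\sum_{t\in\Z}\bX(t)\int\phi(x-t)\psi_{j,k}(x)\,dx,\qquad k\in\Z .
\]
We take $\Delta^M\bX$ to be centred, so that these vectors are centred. This is
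automatic when $\max_\ell d^0_\ell<M-1/2$, and it is used tacitly in
\citet{AG16}.

Given $\bX(1),\dots,\bX(N)$, let $n_j$ be the number of available coefficients at
scale $j$, and let $\bI(j)=\sum_k\bW_{j,k}\bW_{j,k}^T$ be their scalogram.
Boundary conventions vary in the literature. We only use that $n_j$ is
nonincreasing in $j$, that $N2^{-j}-C\le n_j\le N2^{-j}$, and that the sum
defining $\bI(j)$ has $n_j+O(1)$ terms. Set $j_N=\max\{j:n_j\ge1\}$.

\subsection{Approximation of the wavelet covariance}

Let $K(s)=\int_\R|u|^{-s}|\hat\psi(u)|^2du$. By (W1)--(W3) and dominated
convergence, $K$ is positive and continuously differentiable on
$(1-2\alpha,2M+1)$. By (W5) this interval contains every $s_{\ell,m}$. Define
\[
\theta_{\ell,m}(j)=\E[W_{j,k}(\ell)W_{j,k}(m)],\qquad
G^0_{\ell,m}=\Omega_{\ell,m}\cos(\pi a_{\ell,m})K(s_{\ell,m}).
\]

\begin{prop}\label{prop:cov}
Under (W1)--(W5), the matrix $\bG^0$ is positive definite and
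\begin{equation}\label{eq:bias}
2^{-js_{\ell,m}}\theta_{\ell,m}(j)=G^0_{\ell,m}+O(2^{-jb}).
\end{equation}
If $\beta>1$ then, with $B_{\ell,m}=\Gamma_{\ell,m}K(s_{\ell,m}-1)$,
\begin{equation}\label{eq:bias2}
2^{-js_{\ell,m}}\theta_{\ell,m}(j)=G^0_{\ell,m}+2^{-j}B_{\ell,m}+O(2^{-j\beta}).
\end{equation}
\end{prop}

The proof is in Appendix~\ref{app:cov}. Expansion \eqref{eq:bias2} serves only
for the counterexamples.

\begin{rem}
Proposition~2 of \citet{AG16} asserts \eqref{eq:bias} with $\beta$ in place of
$b$. Its proof discards the term
$\sin(\pi a_{\ell,m}\operatorname{sign}\lambda)\sin(a_{\ell,m}\lambda)$ by a
parity argument. This term is even, and it produces $\bB$. It comes from the
linear part of the phase, which \citet{Shimotsu07} includes in his Fourier
criterion.
\end{rem}

\subsection{The estimators}

Choose scales $j_0<j_1\le j_N$. Unless otherwise indicated, sums over $j$ run
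from $j_0$ to $j_1$. Let $n=\sum_jn_j$ and
$\bLambda_j(\bd)=\diag(2^{jd_1},\dots,2^{jd_p})$. For $\bd\in\R^p$ and $\bG$
positive definite, the wavelet Whittle criterion is
\[
\mathcal L(\bG,\bd)=\frac1n\sum_j\Bigl[n_j\log\det\bigl(\bLambda_j(\bd)\bG\bLambda_j(\bd)\bigr)
+\tr\bigl((\bLambda_j(\bd)\bG\bLambda_j(\bd))^{-1}\bI(j)\bigr)\Bigr].
\]
Put
\[
\hat\bG(\bd)=\frac1n\sum_j\bLambda_j(\bd)^{-1}\bI(j)\bLambda_j(\bd)^{-1},\qquad
R(\bd)=\log\det\hat\bG(\bd)+\frac{2\log2}{n}\sum_jjn_j\sum_{\ell=1}^pd_\ell .
\]
The criterion depends on $\bG$ through $\log\det\bG+\tr(\bG^{-1}\hat\bG(\bd))$.
So, whenever $\hat\bG(\bd)$ is invertible,
\begin{equation}\label{eq:profile}
\min_{\bG}\mathcal L(\bG,\bd)=\mathcal L(\hat\bG(\bd),\bd)=R(\bd)+p .
\end{equation}
The estimator $\hat\bd$ is any minimiser of $R$ over $\R^p$, and
\[
\hat\Omega_{\ell,m}=\frac{\hat G_{\ell,m}(\hat\bd)}
{\cos(\pi(\hat d_\ell-\hat d_m)/2)\,K(\hat d_\ell+\hat d_m)} .
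\]
The estimators are given arbitrary values when these definitions do not apply.

\section{Main results}
\label{sec:main}

We first bound the estimation error by an explicit measure of the noise in the
scalogram. Convergence then follows by taking one expectation.

\subsection{A deterministic inequality}

Normalise the scalogram by
\[
\bJ_j=n_j^{-1}\bLambda_j(\bd^0)^{-1}\bI(j)\bLambda_j(\bd^0)^{-1},\qquad
\bA_j=(\bG^0)^{-1/2}\bJ_j(\bG^0)^{-1/2},
\]
and define
\[
\nu=\min(n_{j_0},n_{j_0+1}),\qquad
\eta=\frac1\nu\sum_j\bigl(2(j-j_0)+1\bigr)\,n_j\,\|\bA_j-\Id\|_1 .
\]

\begin{prop}\label{prop:det}
If $\eta\le1/4$, then $R$ is finite and attains its minimum on $\R^p$. Moreover,
every $\bd$ with $R(\bd)\le R(\bd^0)$ satisfies
$\max_\ell|d_\ell-d^0_\ell|\le4\eta/\log2$ and
\begin{equation}\label{eq:sandwich}
e^{-4\eta}\bG^0\preceq\bLambda_j(\bd-\bd^0)\,\hat\bG(\bd)\,\bLambda_j(\bd-\bd^0)
\preceq e^{4\eta}\bG^0,\qquad j=j_0,\,j_0+1 .
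\end{equation}
\end{prop}

The proof, in Appendix~\ref{app:det}, uses only that $\bG^0$ is positive definite
and that each $\bI(j)$ is positive semi-definite. The constants depend neither on
$p$ nor on the number of scales.

\subsection{Convergence}

As in \citet{AG16}, the fluctuations of the scalogram are controlled by the
following hypothesis.

\medskip\noindent\textbf{Condition (C).} For all $N$, $j\le j_N$, $\ell$ and $m$,
$\ \Var(I_{\ell,m}(j))\le C\,n_j\,2^{2js_{\ell,m}}$.

\begin{thm}\label{thm:main}
Assume (W1)--(W5) and Condition (C). Let $j_0<j_1\le j_N$ be such that
\[
r_N:=2^{-j_0b}+N^{-1/2}2^{j_0/2}\longrightarrow0 .
\]
Then $R$ has a minimiser with probability tending to one, and
\[
\hat\bd-\bd^0=O_\P(r_N).
\]
If in addition $j_0r_N\to0$, then
\[
\hat\bG(\hat\bd)-\bG^0=O_\P(j_0r_N),\qquad
\hat\Omega_{\ell,m}-\Omega_{\ell,m}=O_\P(j_0r_N),
\]
the last relation holding whenever $d^0_\ell-d^0_m$ is not an odd integer.
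\end{thm}

The proof is in Appendix~\ref{app:rate}. The condition $r_N\to0$ does not depend
on the value of $b>0$, so Theorem~5 of \citet{AG16} follows for every $\beta$.
When $b=\beta$, their Theorem~6 assumes $\log(N)^2r_N\to0$. It states the rate
$r_N$ for $\hat\bd$ and the rate $\log(N)r_N$ for the two matrices. Since
$j_0\le\log_2N$, our conditions are weaker and our bounds are at least as strong.
No assumption is made on the behaviour of $j_1-j_0$. Balancing the two terms of
$r_N$ gives the counterpart of their Corollary~7.

\begin{cor}
Under (W1)--(W5) and Condition (C), if $2^{j_0}\asymp N^{1/(1+2b)}$ and
$j_0<j_1\le j_N$, then $\hat\bd-\bd^0=O_\P(N^{-b/(1+2b)})$.
\end{cor}

\subsection{The two exceptional cases}

The next result shows that $b$ cannot be replaced by $\beta$ for any process with
$b<\beta$, and that the restriction on $d^0_\ell-d^0_m$ cannot be dropped. It
plays no part in the proof of Theorem~\ref{thm:main}.

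\begin{prop}\label{prop:sharp}
Assume (W1)--(W5) and Condition (C). Take $2^{j_0}\asymp N^{1/(1+2\beta)}$ and
$j_1=j_0+1$, and put $\tau_N=N^{-\beta/(1+2\beta)}$.
\begin{enumerate}
\item[(i)] If $\beta>1$ and $\bGamma\ne0$, the relations
$\hat\bd-\bd^0=O_\P(\tau_N)$ and $\hat\bG(\hat\bd)-\bG^0=O_\P(\log(N)\tau_N)$
cannot both hold.
\item[(ii)] If $\beta>1$, $p=2$, $\Omega_{1,2}\ne0$ and $d^0_1-d^0_2\notin\Z$,
then the first of these relations fails.
\item[(iii)] Let $X_1$ be a Gaussian white noise and $X_2$ an independent Gaussian
random walk, with $\bOmega=\Id$ and $\bd^0=(0,1)$. Take $\beta=1$ and the
Daubechies wavelet with $M=4$. Then $\hat\Omega_{1,2}$ is not consistent.
\end{enumerate}
\end{prop}

The proof is in Appendix~\ref{app:sharp}, where Condition (C) is also verified
for Gaussian processes. Case (ii) thus applies, with $\beta=2$ and the same
Daubechies wavelet, to the Gaussian ARFIMA$(0,\bd^0,0)$ process with
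$\bd^0=(0.2,0.4)$ and correlated innovations.

\section*{Conclusion}

The convergence of the multivariate wavelet Whittle estimator reduces to a
first-moment bound on the scalogram at each scale. The link is a deterministic
inequality, which applies to every point at which the criterion is no larger than
at the true parameter. No preliminary consistency result, uniform law of large
numbers or derivative of the criterion is required. The bias is governed by the
smoothness of the whole cospectrum, including its phase, and this may be lower
than the smoothness of the short-memory factor.

\appendix

\section{Proof of Proposition~\ref{prop:cov}}
\label{app:cov}

Let $h_j(t)=\int\phi(x-t)\psi_{j,0}(x)\,dx$, so that
$\bW_{j,k}=\sum_th_j(t-2^jk)\bX(t)$, and let
$H_j(\lambda)=\sum_{t\in\Z}h_j(t)e^{-i\lambda t}$. The following lemma is a
variant of Theorem~1(a) of \citet{MRT07}.

\begin{lem}\label{lem:filter}
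Assume (W1)--(W4). Let $0<\gamma\le2$ and $1+\gamma-2\alpha<s\le2M$. If $g$ is
measurable and $g(\lambda)=g_0+O(|\lambda|^\gamma)$ on $[-\pi,\pi]$, then
\[
2^{-js}\int_{-\pi}^\pi|\lambda|^{-s}g(\lambda)|H_j(\lambda)|^2d\lambda
=g_0K(s)+O(2^{-j\gamma}).
\]
\end{lem}

\begin{proof}
As a function on $\R$, $h_j$ is continuous and compactly supported. Its Fourier
transform is $2^{j/2}\hat\phi(-\lambda)\hat\psi(2^j\lambda)$. By (W2), Poisson's
formula applies and gives
\[
2^{-j/2}H_j(\lambda)=\sum_{k\in\Z}\hat\phi(-\lambda-2\pi k)\,\hat\psi(2^j(\lambda+2\pi k)).
\]
The terms with $k\ne0$ are handled by the argument of \citet{SF73}. The function
$Q_q=\sum_kk^q\phi(\cdot-k)$ is a polynomial for $1\le q<M$, and so is
$Q_0=Q_1(\cdot+1)-Q_1$. Hence, for $0\le q<M$, the function
$\sum_k(x-k)^q\phi(x-k)$ is a periodic polynomial, that is, a constant. Its
Fourier coefficients $i^q\hat\phi^{(q)}(2\pi k)$ thus vanish for $k\ne0$. As
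$\hat\phi^{(M)}$ is bounded, $|\hat\phi(\lambda+2\pi k)|\le C|\lambda|^M$
uniformly in $k\ne0$. With (W2), this yields
\begin{equation}\label{eq:H}
2^{-j/2}H_j(\lambda)=\hat\phi(-\lambda)\hat\psi(2^j\lambda)+O(2^{-j\alpha}|\lambda|^M),
\qquad|\lambda|\le\pi .
\end{equation}

Put $u=2^j\lambda$, $\varepsilon=2^{-j}(1+|u|)$ and
$\Psi(u)=|u|^M(1+|u|)^{-M-\alpha}$. Then $|\lambda|\le\varepsilon\le1+\pi$, and
$|\hat\psi|\le C\Psi$ by (W1)--(W3). The remainder in \eqref{eq:H} is
$O(\varepsilon^{M+\alpha}\Psi(u))$. Also $|\hat\phi(\lambda)|^2=1+O(\lambda^2)$,
because this function is smooth and even. Since $\gamma\le2\le M+\alpha$,
\[
2^{-j}g(\lambda)|H_j(\lambda)|^2\,\mathbf 1_{\{|\lambda|\le\pi\}}
=g_0|\hat\psi(u)|^2+O(\varepsilon^\gamma\Psi(u)^2).
\]
This remains true for $|\lambda|>\pi$, where $\varepsilon>1$. Multiply by
$|u|^{-s}$ and integrate over $u\in\R$. The error is at most
$C2^{-j\gamma}\int|u|^{2M-s}(1+|u|)^{\gamma-2M-2\alpha}du$, and this integral is
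finite by the assumption on $s$.
\end{proof}

By \eqref{eq:H}, the trigonometric polynomial $H_j$ vanishes to order $M$ at $0$,
so it is divisible by $(1-e^{-i\lambda})^M$. Thus $\bW_{j,k}$ is a finite linear
filter of the centred stationary process $\Delta^M\bX$. Since
$\theta_{\ell,m}(j)$ is real,
\[
\theta_{\ell,m}(j)=\int_{-\pi}^\pi\re f_{\ell,m}(\lambda)\,|H_j(\lambda)|^2d\lambda .
\]
Let $g$ be the left-hand side of \eqref{eq:cospec}. By (W5),
Lemma~\ref{lem:filter} applies with $(s,\gamma)=(s_{\ell,m},b)$ and gives
\eqref{eq:bias}. If $\beta>1$, apply it to $g(\lambda)-\Gamma_{\ell,m}|\lambda|$
with $(s_{\ell,m},\beta)$, and to the constant $\Gamma_{\ell,m}$ with
$(s_{\ell,m}-1,\beta-1)$. The sum of the two results is \eqref{eq:bias2}.

Finally, let $x\in\R^p\setminus\{0\}$ and
$z_\ell(u)=x_\ell|u|^{-d^0_\ell}e^{i\pi d^0_\ell/2}$. Then
$x^T\bG^0x=\int z(u)^*\bOmega z(u)\,|\hat\psi(u)|^2du>0$, so $\bG^0$ is positive
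definite. \qed

\section{Proof of Proposition~\ref{prop:det}}
\label{app:det}

By the definition of $\eta$,
\begin{equation}\label{eq:Alow}
\bA_j\succeq(1-\eta)\Id,\qquad j=j_0,\,j_0+1 .
\end{equation}
In particular $\hat\bG(\bd)$ is positive definite for every $\bd$, and $R$ is
finite and continuous. Fix $\bd$ with $R(\bd)\le R(\bd^0)$, put
$\bdelta=\bd-\bd^0$, and define
\[
\bSigma_j=(\bG^0)^{-1/2}\bLambda_j(\bdelta)\hat\bG(\bd)\bLambda_j(\bdelta)(\bG^0)^{-1/2},
\qquad\bY_j=-\log\bSigma_j,
\]
and $\rho=\max(\|\bY_{j_0}\|,\|\bY_{j_0+1}\|)$. We show that $\rho\le4\eta$.

\medskip\noindent\textsc{Step 1: linear growth of the logarithms.}
The eigenvalues of $\bSigma_{j_0}$ and $\bSigma_{j_0+1}$ lie in
$[e^{-\rho},e^\rho]$. Hence
\[
e^{-2\rho}\bSigma_j\preceq\bSigma_{j+1}\preceq e^{2\rho}\bSigma_j
\]
holds for $j=j_0$. We have $\bSigma_{j+1}=\bT\bSigma_j\bT^T$, where
$\bT=(\bG^0)^{-1/2}\bLambda_1(\bdelta)(\bG^0)^{1/2}$ does not depend on $j$.
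Congruence preserves the order $\preceq$, so the inequalities hold for every
$j\ge j_0$. Chaining them gives
\begin{equation}\label{eq:growth}
\|\bY_j\|\le\bigl(2(j-j_0)+1\bigr)\rho .
\end{equation}

\medskip\noindent\textsc{Step 2: the basic inequality.}
By \eqref{eq:profile},
$\mathcal L(\hat\bG(\bd),\bd)\le R(\bd^0)+p\le\mathcal L(\bG^0,\bd^0)$. With
$\bP_j=\bLambda_j(\bd^0)(\bG^0)^{1/2}$, the matrices in these two values of
$\mathcal L$ are
\begin{gather*}
\bLambda_j(\bd)\hat\bG(\bd)\bLambda_j(\bd)=\bP_je^{-\bY_j}\bP_j^T,\qquad
\bLambda_j(\bd^0)\bG^0\bLambda_j(\bd^0)=\bP_j\bP_j^T,\\
\bI(j)=n_j\bP_j\bA_j\bP_j^T .
\end{gather*}
The factors $\bP_j$ cancel in the difference. Writing $\chi(y)=e^y-1-y$, we get
\begin{equation}\label{eq:basic}
\begin{split}
0&\ge\sum_jn_j\tr\bigl(\bA_je^{\bY_j}-\bA_j-\bY_j\bigr)\\
&=\sum_jn_j\tr\bigl(\bA_j\chi(\bY_j)\bigr)+\sum_jn_j\tr\bigl((\bA_j-\Id)\bY_j\bigr).
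\end{split}
\end{equation}
By \eqref{eq:growth} and the bound
$|\tr((\bA_j-\Id)\bY_j)|\le\|\bA_j-\Id\|_1\|\bY_j\|$, the last sum is at least
$-\nu\eta\rho$.

For the other sum, note that $\chi(y)\ge y^2/(2+|y|)$ on $\R$. For $y\ge0$ this
follows from $\chi(y)\ge y^2/2$, and for $y=-t<0$ it is equivalent to
$\tanh(t/2)\le t/2$. In particular $\chi(\bY_j)\succeq0$. As $\bA_j\succeq0$,
every term $\tr(\bA_j\chi(\bY_j))$ is nonnegative. Keep only one index
$j\in\{j_0,j_0+1\}$ with $\|\bY_j\|=\rho$. By \eqref{eq:Alow} and
\eqref{eq:basic},
\[
(1-\eta)\frac{\rho^2}{2+\rho}\le\eta\rho,\qquad\text{whence}\qquad
\rho\le\frac{2\eta}{1-2\eta}\le4\eta .
\]

\medskip\noindent\textsc{Step 3: back to the parameters.}
The bound $\rho\le4\eta$ is exactly \eqref{eq:sandwich}. The $\ell$-th diagonal
entry of the middle matrix in \eqref{eq:sandwich} is
$4^{j\delta_\ell}\hat G_{\ell,\ell}(\bd)$. Taking the ratio of its values at
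$j_0+1$ and $j_0$ gives $4^{|\delta_\ell|}\le e^{8\eta}$, that is,
$|\delta_\ell|\le4\eta/\log2$. The nonempty closed set $\{R\le R(\bd^0)\}$ is
therefore bounded, and $R$ attains its minimum. \qed

\section{Proof of Theorem~\ref{thm:main}}
\label{app:rate}

By \eqref{eq:bias}, $\E\bJ_j=\bG^0+O(2^{-jb}+n_j^{-1})$. By Condition (C), each
entry of $\bJ_j$ has variance $O(n_j^{-1})$. Hence
\begin{equation}\label{eq:moment}
\E\|\bA_j-\Id\|_1\le C\,(2^{-jb}+n_j^{-1/2}),\qquad j\le j_N .
\end{equation}
Since $N2^{-j_0}\to\infty$, we have $\nu\ge N2^{-j_0}/4$ for large $N$, while
$n_{j_0+q}\le2^{-q}N2^{-j_0}$. Therefore
\[
\E\eta\le C\sum_{q\ge0}(2q+1)\bigl(2^{-q}2^{-j_0b}+2^{-q/2}N^{-1/2}2^{j_0/2}\bigr)\le Cr_N .
\]
By Markov's inequality, $\eta=O_\P(r_N)$ and $\P(\eta\le1/4)\to1$.
Proposition~\ref{prop:det} gives the existence of $\hat\bd$ and the bound
$\hat\bdelta:=\hat\bd-\bd^0=O_\P(r_N)$. By \eqref{eq:sandwich} at $j=j_0$,
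\[
\hat G_{\ell,m}(\hat\bd)=2^{-j_0(\hat\delta_\ell+\hat\delta_m)}
\bigl(G^0_{\ell,m}+O_\P(r_N)\bigr).
\]
If $j_0r_N\to0$, the right-hand side is $G^0_{\ell,m}+O_\P(j_0r_N)$.

Finally, suppose that $d^0_\ell-d^0_m$ is not an odd integer. The map
$(g,x,y)\mapsto g/[\cos(\pi(x-y)/2)K(x+y)]$ is then continuously differentiable
near $(G^0_{\ell,m},d^0_\ell,d^0_m)$, where its value is $\Omega_{\ell,m}$. Hence
$\hat\Omega_{\ell,m}-\Omega_{\ell,m}=O_\P(j_0r_N)$. \qed

\section{Proof of Proposition~\ref{prop:sharp}}
\label{app:sharp}

Here $j\in\{j_0,j_0+1\}$ and $n^{-1/2}\asymp2^{-j_0\beta}\asymp\tau_N$. The
weights $w_j=n_j/n$ tend to $2/3$ and $1/3$. We work on the event
$\{\eta\le1/4\}$, whose probability tends to one. Put
$\bV_j=\bLambda_j(\hat\bdelta)^{-1}\bJ_j\bLambda_j(\hat\bdelta)^{-1}$, so that
$\hat\bG:=\hat\bG(\hat\bd)=\sum_jw_j\bV_j$.

\paragraph{Assertion (i).}
Suppose that $\hat\bdelta=O_\P(\tau_N)$. As $\beta>1$, we have
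$\log(N)\tau_N=o(2^{-j_0})$, and so
$\bLambda_j(\hat\bdelta)=\Id+o_\P(2^{-j_0})$. With \eqref{eq:bias2} and
Condition (C), this gives
\begin{equation}\label{eq:V}
\bV_j=\bG^0+2^{-j}\bB+o_\P(2^{-j_0}).
\end{equation}
Thus $2^{j_0}(\hat\bG-\bG^0)$ tends in probability to $\frac56\bB\ne0$. This
excludes $\hat\bG-\bG^0=O_\P(\log(N)\tau_N)$.

\paragraph{Assertion (ii).}
Let $c_j=(\hat\bG^{-1}\bV_j)_{1,1}-1$, so that $\sum_jw_jc_j=0$. At the minimiser,
$0=\partial R/\partial d_1=-2\log(2)\sum_jjw_jc_j$. There are only two scales, so
$c_{j_0}=c_{j_0+1}=0$, and
\[
\bigl(\hat\bG^{-1}\,2^{j_0+1}(\bV_{j_0}-\bV_{j_0+1})\bigr)_{1,1}=0 .
\]
If $\hat\bdelta=O_\P(\tau_N)$, then \eqref{eq:V} gives $((\bG^0)^{-1}\bB)_{1,1}=0$
in the limit. But $B_{1,1}=0$, so this entry equals
$-G^0_{1,2}B_{1,2}/\det\bG^0$. It is nonzero when $\Omega_{1,2}\ne0$ and
$d^0_1-d^0_2\notin\Z$, a contradiction.

\paragraph{Assertion (iii).}
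For Daubechies wavelets, the sequences $h_j(\cdot-2^jk)$ with $j\ge1$ and $k\in\Z$
are orthonormal in $\ell^2(\Z)$. The variables $W_{j,k}(1)$ are therefore
independent with law $\mathcal N(0,2\pi)$. Conditionally on $X_2$, the variable
$\sqrt n\,\hat G_{1,2}(\bd^0)$ is centred Gaussian with variance
$2\pi\hat G_{2,2}(\bd^0)$. By \eqref{eq:moment}, it converges in law to
$\mathcal N(0,2\pi G^0_{2,2})$. The same holds for
$\sqrt n\,\hat G_{1,2}(\hat\bd)$, because $(\bJ_j)_{1,2}=O_\P(n^{-1/2})$ and, by
Theorem~\ref{thm:main}, $j_0\hat\bdelta=o_\P(1)$. Theorem~\ref{thm:main} also
shows that the denominator of $\hat\Omega_{1,2}$ is $O_\P(n^{-1/2})$. If
$\hat\Omega_{1,2}$ tended to $\Omega_{1,2}=0$ in probability, so would
$\sqrt n\,\hat G_{1,2}(\hat\bd)$, a contradiction. \qed

\paragraph{Condition (C) for Gaussian processes.}
Assume \eqref{eq:model} and (W1)--(W5). By \eqref{eq:H},
$|H_j(\lambda)|^2\le C2^j\Psi(2^j\lambda)^2$ on $[-\pi,\pi]$. By (W5),
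$|u|^{-2d^0_\ell}\Psi(u)^2\le(1+|u|)^{-1-\beta}$. For any finite real sequence
$(x_k)$, it follows that
\[
\Var\Bigl(\sum_kx_kW_{j,k}(\ell)\Bigr)
\le C2^{2jd^0_\ell}\int_\R\frac{|\sum_kx_ke^{iku}|^2}{(1+|u|)^{1+\beta}}\,du
\le C2^{2jd^0_\ell}\sum_kx_k^2 .
\]
By the Cauchy--Schwarz inequality, the matrices
$\bC_{\ell,m}=(\E[W_{j,k}(\ell)W_{j,k'}(m)])_{k,k'}$, of order $n_j+O(1)$, satisfy
$\|\bC_{\ell,m}\|\le C2^{js_{\ell,m}}$. If $\bX$ is Gaussian, Isserlis' formula
gives
\[
\Var(I_{\ell,m}(j))=\tr(\bC_{\ell,\ell}\bC_{m,m})+\tr(\bC_{\ell,m}^2)
\le Cn_j2^{2js_{\ell,m}} .
\]

\end{document}
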